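\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[A short proof of the strong comparison principle]{A short proof of the strong comparison principle for singular $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B51, 35J92, 35B50}
\keywords{$p$-Laplacian; strong comparison principle; doubling of variables; Hardy inequality}

\begin{abstract}
P.~Le recently proved the strong comparison principle for $-\Delta_pu=f(u)$, with $f$ positive and locally Lipschitz, in the range $\frac32<p<2$. His proof combines a Morrey estimate for negative powers of $|Du|$, Adams' trace inequality and a weighted Moser iteration. We give a short pointwise proof, based on maximizing one auxiliary function. It uses no weight and no iteration, and it works for every $1<p<2$. This settles the case $1<p\le\frac32$, which Le left open.

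Independently, we give a short proof of Le's weak Harnack inequality for the linearized operator. There the Morrey estimate and the trace inequality are replaced by a Hardy inequality and one application of H\"older's inequality.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of the results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this paper $\Omega$ is a connected open subset of $\R^N$, $N\ge2$, and $1<p<2$. The equation of interest is
\begin{equation}\label{eq:main}
-\Delta_pu=f(u),\qquad u>0\quad\text{in }\Omega,
\end{equation}
where $\Delta_pu=\dv(|Du|^{p-2}Du)$ and
\begin{itemize}[leftmargin=2.4em]
\item[$(F)$] $f$ is positive and locally Lipschitz on $(0,\infty)$.
\end{itemize}
Solutions are of class $C^1(\Omega)$, and all equations and differential inequalities are meant weakly. The strong comparison principle asserts that if
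\begin{equation}\label{eq:hyp}
-\Delta_pu+\Lambda u\le-\Delta_pv+\Lambda v,\qquad u\le v\quad\text{in }\Omega
\end{equation}
for a constant $\Lambda\in\R$, then $u$ and $v$ cannot touch unless they coincide. The difficulty lies in contact points on the critical set $Z_u=\{Du=0\}$, where the operator is singular. Elsewhere linear theory applies \cite{Dam}.

\subsection{The state of the art and the restriction \texorpdfstring{$p>\frac32$}{p>3/2}}
Damascelli and Sciunzi \cite{DS1,DS2} crossed the critical set by working in Sobolev spaces with the weight $\rho=|Du|^{p-2}$. For $p>\frac{2N+2}{N+2}$ they proved weak Harnack inequalities, both for $v-u$ and for the linearized operator, and deduced the strong comparison principle. Sign-changing and vanishing sources are treated in \cite{RS} and \cite{Sci}.

The work closest to ours is that of Le \cite{Le}, who lowered the threshold to $\frac32$ in all dimensions. From second-order estimates and the H\"older continuity of $Du$ he derives a Morrey bound for the measure $\rho\,dx$. Adams' trace theorem turns this bound into a weighted Sobolev inequality, and the Moser--Trudinger scheme then gives the Harnack inequalities. He also shows that $\rho$ may fail to be locally integrable when $p\le\frac32$, and records the strong comparison principle in that range as an open problem.

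\subsection{Main results}
The first theorem contains \cite[Theorem 3]{Le}, where $p>\frac32$ is assumed.

\begin{theorem}[Strong comparison principle]\label{thm:scp}
Let $1<p<2$ and let $u,v\in C^1(\Omega)$ satisfy \eqref{eq:hyp}. Suppose that one of $\Delta_pu$, $\Delta_pv$ is a locally Lipschitz function without zeros. Then $u\equiv v$ or $u<v$ in $\Omega$.

This applies in particular when $(F)$ holds and one of $u,v$ solves \eqref{eq:main}. In that case the differential inequality in \eqref{eq:hyp} may be replaced by $-\Delta_pu-f(u)\le-\Delta_pv-f(v)$.
\end{theorem}

Our proof does not pass through a Harnack inequality. Since the weak Harnack inequality \cite[Theorem 1]{Le} has its own uses, we give it a separate short proof. Put $A(\xi)=|\xi|^{p-2}\xi$ and, for a solution $u$ of \eqref{eq:main},
\[
d\mu=\rho\,dx=|Du|^{p-2}dx,\qquad
L_u(v,\varphi)=\int\big(A'(Du)Dv\cdot D\varphi-f'(u)v\varphi\big)\,dx .
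\]
Let $H^{1,2}_\rho$ be the space of $v\in W^{1,2}$ with $Dv\in L^2(\mu)$. Such a $v$ is a \emph{supersolution} of $L_u$ if $L_u(v,\varphi)\ge0$ for all compactly supported $0\le\varphi\in H^{1,2}_\rho$.

\begin{theorem}[Weak Harnack inequality]\label{thm:harnack}
Let $\frac32<p<2$. There is $\chi=\chi(N,p)>1$ with the following property. Assume $(F)$, let $u$ solve \eqref{eq:main}, and let $B_{6\delta}(x_0)\Subset\Omega$ and $0<s<\chi$. Then every bounded supersolution $0\le v\in H^{1,2}_\rho(B_{6\delta}(x_0))$ of $L_u$ satisfies
\[
\Big(\int_{B_{2\delta}(x_0)}v^s\,d\mu\Big)^{1/s}\le C\inf_{B_{\delta}(x_0)}v ,
\]
with $C$ independent of $v$. The same is true with $dx$ in place of $d\mu$.
\end{theorem}

The other two main theorems of \cite{Le} follow by the usual arguments.

\begin{corollary}[Strong maximum principle and critical set]\label{cor}
Let $\frac32<p<2$, assume $(F)$ and let $u$ solve \eqref{eq:main}.
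\begin{enumerate}[label=\rm(\roman*),leftmargin=2.2em]
\item A continuous supersolution $0\le v\in H^{1,2}_{\rho,\rm loc}$ of $L_u$ in a connected open set $\Omega_0\subseteq\Omega$ is positive or identically zero there. One may take $v=\pm u_{x_i}$ whenever this function is nonnegative in $\Omega_0$.
\item Suppose also that $\Omega$ is bounded and smooth, convex in each coordinate direction and symmetric about each coordinate hyperplane, that $f$ is locally Lipschitz on $[0,\infty)$, and that $u\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$. Then $Z_u=\{0\}$ and $u\in C^2(\Omega\setminus\{0\})$.
\end{enumerate}
\end{corollary}

\subsection{The mechanism}
Suppose for simplicity that all contact points are critical and that $0$ is one of them. We show that the ordering improves to $u(y)\le v(x)$ for \emph{all} $x,y$ near $0$. Then $u$ has a local maximum and $v$ a local minimum at $0$, and the sign of the source forbids one of the two. To improve the ordering we maximize
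\[
\frac{u(x+\eps z)-v(x)}{\eps}-\big(|z|+|x|^2-1\big)_+^m
\]
over $x$, $z$ and also $\eps$. At a positive maximum, the variation in $\eps$ shows that neither $x$ nor $x+\eps z$ is critical, so the equation can be used pointwise. A dilation of $u$ by a factor $1+O(\eps)$ changes the nonzero source by any prescribed multiple of $\eps$, at a cost of only $o(\eps)$. This is a contradiction.

Several ingredients are borrowed. Doubling of variables comes from the theory of viscosity solutions \cite{CIL}, and penalizations of degree $m>\frac p{p-1}$ are used for the singular $p$-Laplacian in \cite{JLM,JJ}. Comparison over balls of variable radius, with a rotation to align the gradients, goes back to Caffarelli \cite{Caf}. Varying the parameter $\eps$ is in the spirit of Struwe's monotonicity trick \cite{Str}.

For Theorem \ref{thm:harnack} we observe that the second-order estimate of \cite{DS1}, with its cut-off function left arbitrary, is a Hardy inequality for the weight $|Du|^{-\sigma}$, $\sigma<p-1$. Essentially the same estimate appears in \cite[Section 3]{Le}, where it is applied to cut-offs of balls. Interpolating it with the ordinary Sobolev inequality gives the weighted Sobolev inequality at once. We finish with the argument of Bombieri and Giusti \cite{BG}, as adapted by Moser \cite{Mos}.

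\subsection{Organization}
Classical facts are listed in Section \ref{sec:prelim}. Theorem \ref{thm:scp} is proved in Section \ref{sec:scp}. Section \ref{sec:harnack}, which is independent of Section \ref{sec:scp}, deals with Theorem \ref{thm:harnack} and Corollary \ref{cor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $B_R=B_R(0)$, and $\one_E$ is the indicator function of $E$. For $\xi\ne0$,
\begin{equation}\label{eq:A}
A'(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad
(p-1)|\xi|^{p-2}I\le A'(\xi)\le|\xi|^{p-2}I .
\end{equation}
If $\phi\in C^2$, then $\Delta_p\phi=\tr(A'(D\phi)D^2\phi)$ wherever $D\phi\neq0$. We use five standard facts, and recall the reasons for those which take only a few lines.

\begin{enumerate}[label=\rm(P\arabic*),leftmargin=2.8em,itemsep=4pt]
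\item\label{P:reg} \emph{If $u\in C^1(\Omega)$ and $\Delta_pu$ is locally Lipschitz, then $u\in W^{2,2}_{\rm loc}(\Omega)\cap C^2(\Omega\setminus Z_u)$.}

Off $Z_u$ this is uniformly elliptic regularity \cite{GT}. For the Sobolev bound, apply a difference quotient $\partial^s$ to the equation and test with $\eta^2\partial^su$, where $\eta$ is a cut-off. Since $p<2$, $A$ is strongly monotone on bounded sets, so
\[
c\|\eta D\partial^su\|_{L^2}^2\le C+\int A(Du)\cdot\partial^{-s}\big(\partial^su\,D(\eta^2)\big)\le C+C\|\eta D\partial^su\|_{L^2}.
\]

\item\label{P:off} \emph{If $u,v\in C^1(\Omega)$ satisfy \eqref{eq:hyp}, $u(x_0)=v(x_0)$ and $Du(x_0)\ne0$, then $u\equiv v$ near $x_0$} \cite{Dam}.

Indeed, near $x_0$ the function $w=v-u\ge0$ is a supersolution of $-\dv(aDw)+|\Lambda|w=0$, with $a=\int_0^1A'(Du+sDw)\,ds$ bounded and uniformly elliptic, and \cite[Theorem 8.18]{GT} applies.

\item\label{P:hopf} (Hopf's lemma, \cite[Theorem 5]{Vaz}.) \emph{Let $B$ be a ball and let $v\in C^1(\overline B)$ be nonconstant, with $-\Delta_pv\ge0$ in $B$. If $v$ attains its minimum at $x_0\in\partial B$, then $Dv(x_0)\ne0$.}

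\item\label{P:visc} \emph{Let $v\in C^1$ satisfy $-\Delta_pv\ge h$, with $h$ continuous. If $\phi\in C^2$, $v-\phi$ has a local minimum at $x_0$ and $D\phi(x_0)\ne0$, then $-\Delta_p\phi(x_0)\ge h(x_0)$} (cf.\ \cite{JLM}).

We may assume that the minimum is strict and equal to $0$. If the claim fails, then $-\Delta_p\phi<h$ in a small ball, in which $\psi=(\phi-v+\theta)_+$ has compact support for small $\theta>0$. This gives the contradiction $0\le\int(A(D\phi)-A(Dv))\cdot D\psi<0$.

\item\label{P:cut} \emph{Let $O\subseteq\Omega$ be open and let $\psi\in C(\Omega)\cap W^{1,2}_{\rm loc}(O)$ vanish on $\Omega\cap\partial O$. If $\one_OD\psi\in L^2_{\rm loc}(\Omega)$, then $D(\one_O\psi)=\one_OD\psi$ in $\Omega$.}

This is clear for $\operatorname{sgn}(\psi)(|\psi|-\theta)_+$, which vanishes near $\Omega\cap\partial O$. Now let $\theta\downarrow0$, recalling that $D\psi=0$ a.e.\ on $O\cap\{\psi=0\}$.
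\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Doubling of variables: proof of Theorem \ref{thm:scp}}\label{sec:scp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The substitution $(u,v)\mapsto(-v,-u)$ preserves \eqref{eq:hyp}, so we may assume that $g:=-\Delta_pu$ is locally Lipschitz and has no zeros. With $w:=v-u\ge0$, we have
\[
-\Delta_pv\ge h:=g-\Lambda w .
\]
Suppose, for a contradiction, that $P:=\{w>0\}$ is neither empty nor all of $\Omega$.

\medskip
\emph{Step 1: reduction to critical contact points.}
As $\Omega$ is connected, there is an open ball $B\subseteq P$, $B\Subset\Omega$, with a zero of $w$ on its boundary. We take this zero as the origin, so that $h(0)=g(0)\ne0$. After a dilation, $\overline{B_3}\subset\Omega$, and $g$ and $h$ are both positive or both negative on $\overline{B_3}$.

By \ref{P:off}, $Du=0$ on $\Omega\cap\partial P$. Hence the field $\one_PDu$ is continuous, and by \ref{P:reg} and \ref{P:cut} its distributional derivative is the symmetric matrix $\one_PD^2u$. It is therefore the gradient of a function $U\in C^1(\overline{B_3})$. Put $V:=U+w$. Since $Dw=0$ outside $P$,
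\begin{equation}\label{eq:UV}
DU=\one_PDu,\qquad DV=\one_PDv .
\end{equation}
In particular $U-u=V-v$ is locally constant in $P\cap B_3$.

\medskip
\emph{Step 2: the auxiliary function.}
Fix $m>\frac p{p-1}$. For $x,z\in\overline{B_2}$ and $0<\eps\le\eps_0\le\frac18$ let
\[
\Phi(x,z,\eps):=\frac{U(x+\eps z)-V(x)}{\eps}-G(x,z),\qquad G(x,z):=\big(|z|+|x|^2-1\big)_+^m .
\]
We claim that
\begin{equation}\label{eq:claim}
\Phi\le0\quad\text{on }\overline{B_2}\times\overline{B_2}\times(0,\eps_0],\quad\text{if $\eps_0$ is small enough.}
\end{equation}
In the proof, which occupies this step and the next, constants do not depend on $\eps_0$.

For each $\theta>0$, \eqref{eq:UV} shows that $w$ is bounded away from zero on the compact set $\overline{B_2}\cap\{|DU|\ge\theta\}$. Hence, uniformly in $x$ and $z$,
\begin{equation}\label{eq:small}
\frac{U(x+\eps z)-V(x)}{\eps}=DU(x)\cdot z-\frac{w(x)}\eps+o(1)\le o(1)\qquad\text{as }\eps\to0 .
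\end{equation}
So if $\sup\Phi>0$, the supremum is attained at some point $(\bar x,\bar z,\eps)$ with $0<\eps\le\eps_0$. We have $\bar z\ne0$ because $U\le V$. Set
\[
\bar y:=\bar x+\eps\bar z,\qquad \tau:=\big(|\bar z|+|\bar x|^2-1\big)_+,\qquad t:=m\tau^{m-1}.
\]
By \eqref{eq:small} and the positivity of the maximum,
\begin{equation}\label{eq:tau}
\tau\to0\qquad\text{as }\eps_0\to0 .
\end{equation}
We may thus assume $\tau<1$, and then $\bar x$ and $\bar z$ lie in the open ball $B_2$. The conditions $D_z\Phi=0$, $D_x\Phi=0$ and $\partial_\eps\Phi\ge0$ read
\begin{equation}\label{eq:first}
\xi:=DU(\bar y)=t\frac{\bar z}{|\bar z|},\qquad
\zeta:=DV(\bar x)=\xi-2\eps t\bar x,\qquad
\xi\cdot\bar z\ge\frac{U(\bar y)-V(\bar x)}\eps .
\end{equation}
The last quotient exceeds $\tau^m$, since the maximum is positive. Hence $m\tau^{m-1}|\bar z|>\tau^m$, that is,
\[
\tau>0\qquad\text{and}\qquad|\bar z|>\tau/m .
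\]
This has two consequences. First, $G$ is smooth near $(\bar x,\bar z)$ and
\begin{equation}\label{eq:D2G}
|D^2G(\bar x,\bar z)|\le C\big(\tau^{m-2}+\tau^{m-1}/|\bar z|\big)\le C\tau^{m-2}.
\end{equation}
Second, $|\xi|=t>0$ and $|\zeta-\xi|\le4\eps t\le t/2$, so neither $\xi$ nor $\zeta$ vanishes. By \eqref{eq:UV}, $\bar x$ and $\bar y$ belong to $P$ and $Du(\bar y)=\xi$. By \ref{P:reg}, $u$ and $U$ are $C^2$ near $\bar y$.

\medskip
\emph{Step 3: comparison with a rotated and dilated copy of $u$.}
Since $|\zeta-\xi|\le4\eps|\xi|$, we can write $\zeta=\kappa Q^{T}\xi$, where $\kappa\in[\frac12,\frac32]$, $Q$ is a rotation and $|\kappa-1|+|Q-I|\le C\eps$. By \eqref{eq:A},
\begin{equation}\label{eq:rot}
A'(\zeta)=\kappa^{p-2}Q^TA'(\xi)Q .
\end{equation}
From $V(\bar x)<U(\bar y)$ we get $0\le w(\bar x)<U(\bar y)-U(\bar x)\le C\eps$. As $g$ is Lipschitz on $\overline{B_3}$, there is therefore a constant $C_0$ such that
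\begin{equation}\label{eq:lower}
\kappa^{2-p}h(\bar x)\ge g(\bar y)-C_0\eps .
\end{equation}
Because $|g|$ is bounded away from zero, for small $\eps_0$ we may define $\lambda>0$ by
\begin{equation}\label{eq:lambda}
\lambda^2g(\bar y)=g(\bar y)-(C_0+1)\eps ,
\end{equation}
and then $|\lambda-1|\le C\eps$. For $x$ near $\bar x$ put
\[
y(x):=\bar y+\lambda Q(x-\bar x),\qquad z(x):=\frac{y(x)-x}{\eps},\qquad
\phi(x):=U(y(x))-\eps\,G(x,z(x)).
\]
The map $z(\cdot)$ is affine, with $z(\bar x)=\bar z$ and $|Dz|=|\lambda Q-I|/\eps\le C$. So \eqref{eq:D2G} gives
\[
D^2\phi(\bar x)=\lambda^2Q^TD^2u(\bar y)Q+E,\qquad |E|\le C\eps\tau^{m-2}.
\]
The function $V(x)-\phi(x)=-\eps\,\Phi(x,z(x),\eps)$ has a local minimum at $\bar x$. Hence so does $v-\phi$, and $D\phi(\bar x)=\zeta\ne0$. By \ref{P:visc}, \eqref{eq:rot} and the equation $-\tr(A'(\xi)D^2u(\bar y))=g(\bar y)$,
\[
\kappa^{2-p}h(\bar x)\le-\tr\big(Q^TA'(\xi)Q\,D^2\phi(\bar x)\big)\le\lambda^2g(\bar y)+C\eps\,t^{p-2}\tau^{m-2}.
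\]
Insert \eqref{eq:lower} and \eqref{eq:lambda} and divide by $\eps$. Since $t=m\tau^{m-1}$, the result is
\[
1\le C\,\tau^{(m-1)(p-1)-1}.
\]
The exponent is positive by the choice of $m$. For small $\eps_0$ this contradicts \eqref{eq:tau}, and \eqref{eq:claim} is proved.

\medskip
\emph{Step 4: conclusion.}
The function $G$ vanishes for $|x|,|z|\le\frac12$. So \eqref{eq:claim}, with $\eps=\eps_0$, gives $U(y)\le V(x)$ for all $x,y$ near $0$. As $U(0)=V(0)$, it follows that $U\le U(0)$ and $V\ge V(0)$ near $0$. Shrink $B$ to a small ball that still lies in $P$ and has $0$ on its boundary. Since $U-u=V-v$ is constant on $\overline B$,
\[
u\le u(0)\quad\text{and}\quad v\ge v(0)\qquad\text{on }\overline B .
\]
If $g,h>0$, then $-\Delta_pv\ge h>0$, and \ref{P:hopf} gives $Dv(0)\ne0$. If $g,h<0$, then \ref{P:hopf} applied to $-u$ gives $Du(0)\ne0$. But $0\in\partial P$, so $Dv(0)=Du(0)=0$. This contradiction proves the first assertion of the theorem.

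If $(F)$ holds and $u$ solves \eqref{eq:main}, then $f(u)$ is positive and locally Lipschitz, so the first assertion applies; likewise for $v$. Finally, suppose instead of \eqref{eq:hyp} that $u\le v$ and $-\Delta_pu-f(u)\le-\Delta_pv-f(v)$. In a small ball around a contact point, $u$ and $v$ take values in a compact subinterval of $(0,\infty)$. Thus \eqref{eq:hyp} holds in that ball, with $\Lambda$ a Lipschitz constant of $f$ on the interval. Hence the relatively closed set $\{u=v\}$ is open, and the proof is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The linearized operator: proof of Theorem \ref{thm:harnack} and Corollary \ref{cor}}\label{sec:harnack}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(F)$ holds, $u$ solves \eqref{eq:main}, $g:=f(u)$, $a:=A'(Du)$, and $B\Subset\Omega$ is a ball. Constants may depend on these data.

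\subsection{The Hardy and Sobolev inequalities}
The last sentence of the next lemma is known \cite{DS1,Lou}. We include it because it comes out of the same computation.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
For $0\le\sigma<p-1$,
\begin{equation}\label{eq:hardy}
\int_B\frac{\varphi^2}{|Du|^{\sigma}}\,dx\le C\int_B|D\varphi|^2dx\qquad\forall\,\varphi\in W^{1,2}_0(B).
\end{equation}
Moreover $|Z_u|=0$, $u_{x_i}\in H^{1,2}_{\rho,\rm loc}(\Omega)$, and $L_u(u_{x_i},\varphi)=0$ for all compactly supported $\varphi\in W^{1,2}(\Omega)$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take $\varphi\in C^\infty_c(B)$. In $\Omega\setminus Z_u$ the solution is $C^2$ and $-\dv(aDu_{x_i})=g_{x_i}$ weakly. There we put $t:=|Du|$ and $S:=\sum_iaDu_{x_i}\cdot Du_{x_i}$. We have $tDt=\sum_iu_{x_i}Du_{x_i}$ and $g=-\tr(aD^2u)$, so the Cauchy--Schwarz inequality and \eqref{eq:A} give
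\begin{equation}\label{eq:S}
aDt\cdot Dt\le S,\qquad g^2\le N|aD^2u|^2\le Nt^{p-2}S .
\end{equation}
Let $\beta:=\sigma+2-p\in(0,1)$ and $k=k(t):=t^{-\beta}(1-\eps/t)_+$, so that $tk'\ge-\beta k$. Test the $i$-th equation with $\varphi^2k\,u_{x_i}$, which is Lipschitz and compactly supported in $\Omega\setminus Z_u$, and sum over $i$:
\[
\int\varphi^2\big(kS+tk'\,aDt\cdot Dt\big)=-2\int\varphi\,kt\,aDt\cdot D\varphi+\int\varphi^2k\,Dg\cdot Du .
\]
By \eqref{eq:A} and \eqref{eq:S},
\[
(1-\beta)\int\varphi^2kS\le2\int|\varphi|\,k\,S^{1/2}t^{p/2}|D\varphi|+C\int kt\,\varphi^2 .
\]
On $B$ the functions $kt$ and $kt^p$ are bounded uniformly in $\eps$. Using Young's and Poincar\'e's inequalities and letting $\eps\downarrow0$, we find
\[
\int_{B\setminus Z_u}\varphi^2t^{-\beta}S\le C\int_B|D\varphi|^2 .
\]
By \eqref{eq:S}, $t^{-\beta}S\ge c\,t^{-\sigma}$. So \eqref{eq:hardy} will follow once we know that $|Z_u|=0$.

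Both $|aD^2u|^2$ and $\rho|D^2u|^2$ are at most $Ct^{-\beta}S$ in $B\setminus Z_u$, and $B$ is arbitrary. By \ref{P:cut}, $A(Du)\in W^{1,2}_{\rm loc}(\Omega)$, with derivative $aD^2u$ off $Z_u$ and $0$ on $Z_u$. Since $-\dv A(Du)=g>0$, we get $|Z_u|=0$. Thus $u_{x_i}\in H^{1,2}_{\rho,\rm loc}(\Omega)$, and differentiating the equation gives $L_u(u_{x_i},\cdot)=0$.
\end{proof}

From now on $p>\frac32$, so we can fix $\sigma$ with $2-p<\sigma<p-1$. Set
\[
\theta:=\frac{2-p}\sigma\in(0,1),\qquad \ell:=\frac{2N}{N-1},\qquad \chi:=\theta+(1-\theta)\frac\ell2>1 .
\]
H\"older's inequality, \eqref{eq:hardy} and the embedding $W^{1,2}_0(B)\subset L^\ell(B)$ give the weighted Sobolev inequality
\begin{equation}\label{eq:sob}
\int_B|\varphi|^{2\chi}d\mu\le\Big(\int_B\frac{\varphi^2}{|Du|^\sigma}\,dx\Big)^{\theta}\Big(\int_B|\varphi|^\ell dx\Big)^{1-\theta}
\le C\Big(\int_B|D\varphi|^2dx\Big)^{\chi}
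\end{equation}
for all $\varphi\in W^{1,2}_0(B)$. In particular $\mu$ is locally finite. Also $dx\le C\,d\mu$ on $B$, because $p<2$.

\subsection{The weak Harnack inequality}
The passage from \eqref{eq:sob} to Theorem \ref{thm:harnack} is classical \cite{BG,Mos}. We give the details.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
We may assume $x_0=0$, $\delta=1$ and $1\le s<\chi$. For $\varsigma>0$ let $w$ be the positive multiple of $v+\varsigma$ for which $\int_{B_4}\log w\,dx=0$. Denote by $\|\cdot\|_{r,R}$ the $L^r(B_R)$ norm for the measure $\mu/\mu(B_3)$; for $R\le3$ it is nondecreasing in $r$. It suffices to show that
\begin{equation}\label{eq:goal}
\|\psi\|_{q,2}\le C\qquad\text{for }(\psi,q)=(w,s)\text{ and for }(\psi,q)=(1/w,\infty),
\end{equation}
with $C$ independent of $v$ and $\varsigma$. Indeed, we can then multiply the two bounds and let $\varsigma\downarrow0$.

\emph{Step 1: energy estimates.} Let $\eta\in C_c^\infty(B_5)$ and $-\infty<r\le s/\chi<1$. Test with $\eta^2w^{r-1}$ and use \eqref{eq:A}, Young's inequality and $dx\le C\,d\mu$. With $C$ independent of $r$, we obtain
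\begin{equation}\label{eq:cacc}
\int\eta^2w^{r-2}|Dw|^2d\mu\le C\int\big(\eta^2+|D\eta|^2\big)w^r\,d\mu .
\end{equation}
For $r=0$, this and Poincar\'e's inequality bound $\log w$ in $W^{1,2}(B_4)$. Applying \eqref{eq:sob} to $\log w$ times a cut-off, we get
\begin{equation}\label{eq:log}
\int_{B_3}|\log w|\,d\mu\le C .
\end{equation}

\emph{Step 2: iteration.} Let $2\le R<R'\le3$. By \eqref{eq:cacc} and \eqref{eq:sob} with $\varphi=\eta\psi^{r/2}$,
\[
\|\psi\|_{\chi r,R}\le\Big(\frac{C(1+r)}{R'-R}\Big)^{2/r}\|\psi\|_{r,R'} .
\]
This holds for all $r>0$ if $\psi=1/w$, and for $0<r\le s/\chi$ if $\psi=w$. Given $0<r\le1$, we iterate it, reducing the radius by $2^{-j}(R'-R)$ at the $j$-th step. For $\psi=1/w$ we start from the exponent $r$ and continue indefinitely. For $\psi=w$ we start from the exponent $s\chi^{-n}\in(r/\chi,r]$ and stop after $n$ steps. Since $\sum j\chi^{-j}<\infty$, there are $C,K>1$ such that in both cases
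\begin{equation}\label{eq:iter}
\|\psi\|_{q,R}\le\Big(\frac C{R'-R}\Big)^{K/r}\|\psi\|_{r,R'}\qquad(0<r\le1).
\end{equation}

\emph{Step 3: absorption.} The function $J(R):=\log\|\psi\|_{q,R}$ is finite and nondecreasing on $[2,3]$. Suppose that $J:=J(R')>1$, and take $r:=(\log J)/J<\frac12$. By \eqref{eq:log}, the set $B_3\cap\{\log\psi>J/2\}$ has $\mu$-measure at most $C/J$. Using the Cauchy--Schwarz inequality on this set, we find
\[
\|\psi\|_{r,R'}^r\le e^{rJ/2}+e^{rJ}(C/J)^{1/2}\le CJ^{1/2}.
\]
So \eqref{eq:iter} gives, for some $C_1>1$,
\[
J(R)\le\frac J{\log J}\Big(K\log\frac{C_1}{R'-R}+\frac12\log J\Big).
\]
The right-hand side is at most $\frac34J$ when $J\ge(C_1/(R'-R))^{4K}$. Hence, whatever the value of $J(R')$,
\[
J(R)\le\tfrac34J(R')+\Big(\frac{C_1}{R'-R}\Big)^{4K}.
\]
Along the radii $3-1/j$ this yields $J(2)\le\sum_{j\ge1}(\frac34)^{j-1}\big(C_1j(j+1)\big)^{4K}<\infty$, which is \eqref{eq:goal}.
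\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We argue as in \cite{DS2,Le}.

(i) The zero set of $v$ is closed in $\Omega_0$, and Theorem \ref{thm:harnack} shows that it is open. By Lemma \ref{lem:hardy}, the functions $\pm u_{x_i}$ are continuous supersolutions.

(ii) Under these hypotheses the moving plane theorem of \cite{DS1}, which holds for all $p>1$, gives $\pm u_{x_i}\ge0$ in $\Omega\cap\{\pm x_i<0\}$. Every point of this set is joined to $\partial\Omega$, within the set, by a segment parallel to $e_i$. As $u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$, the derivative $u_{x_i}$ cannot vanish identically on any component. By (i), $u_{x_i}\ne0$ wherever $x_i\ne0$, so $Z_u\subseteq\{0\}$. Equality holds because $u$ has an interior maximum, and \ref{P:reg} gives the regularity.
\end{proof}

\end{document}
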